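\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\dm}{\mathrm{d}\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\onab}{\overline{\nabla}}
\newcommand{\oD}{\overline{D}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Minkowski stability with massless Vlasov matter]
{A short proof of the stability of Minkowski space with non-compactly
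supported massless Vlasov matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bigorgne, Fajman, Joudioux, Smulevici
and Thaller on the asymptotic stability of Minkowski space for the massless
Einstein--Vlasov system, with the same hypotheses and the same energy bounds.
We write the Vlasov equation in Hamiltonian form. Its nonlinearity is then a
bilinear expression with constant coefficients in the commutation vector
fields, so that commuting the equation reduces to the Leibniz rule. The Vlasov
field is estimated along characteristics, in $L^\infty$ and in an $L^2$ space
adapted to the data, and the bounds on velocity averages follow from the
Cauchy--Schwarz inequality. All components of the metric, at all orders, are
controlled by one energy inequality and one estimate of the source terms.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
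\tableofcontents

\section{Introduction}

\subsection{Stability of Minkowski space in the presence of matter}
Christodoulou and Klainerman \cite{CK} proved that small asymptotically flat
perturbations of Minkowski space disperse under the vacuum Einstein equations.
Lindblad and Rodnianski \cite{LR05,LR10} later found a proof in wave
coordinates, which is now a common starting point for problems with matter. For
collisionless massive particles, stability without symmetry is due to Fajman,
Joudioux and Smulevici \cite{FJS21} and to Lindblad and Taylor \cite{LT}. The
remaining restrictions on the support of the data were removed by Wang
\cite{Wang}.

\subsection{The massless Einstein--Vlasov system}
A gas of photons is described by a function $f$ on the bundle of future null
covectors of a spacetime $(\mathcal M,g)$. We use the spatial components
$v=(v_1,v_2,v_3)\neq0$ as coordinates on the fibres, $v_0$ being determined by
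$g^{\mu\nu}v_\mu v_\nu=0$. The equations are
\begin{equation}\label{EV}
\begin{gathered}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=T[f]_{\mu\nu}
:=\int f\,v_\mu v_\nu\,\frac{\sqrt{|\det g^{-1}|}}{g^{0\lambda}v_\lambda}\,\dr v,\\
g^{\mu\nu}v_\mu\partial_\nu f
-\tfrac12\partial_ig^{\mu\nu}v_\mu v_\nu\,\partial_{v_i}f=0 .
\end{gathered}
\end{equation}
For compactly supported $f$, Minkowski space was shown to be stable by Dafermos
\cite{Da} in spherical symmetry and by Taylor \cite{Ta} in general; see
\cite{JTV} for a conformal approach. Bigorgne, Fajman, Joudioux, Smulevici and
Thaller \cite{BFJST} then treated data of arbitrary support, with essentially
only the decay in $v$ needed to define $T[f]$. We know of no other proof in that
generality.

\subsection{The main result}
Our purpose is to give a simpler proof of their theorem. The full statement is
Theorem \ref{main} below.

\begin{theorem}[\cite{BFJST}, informal statement]
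Asymptotically flat data for \eqref{EV} on $\R^3$ which are small in suitable
weighted norms have a geodesically complete development, and its metric tends
to the Minkowski metric at infinity.
\end{theorem}

\subsection{The method and its relation to earlier work}

\subsubsection{The Hamiltonian form of the Vlasov equation}
The metric enters the Vlasov equation only through the scalar function
$\phi=-v_0-|v|$, by way of the Poisson bracket $\{\phi,f\}$. We use the identity
\begin{equation}\label{key0}
|v|\{\phi,f\}=\sum_{\mu=0}^3\big(\Gamma_\mu\phi\;\partial_\mu f
-\partial_\mu\phi\;\Gamma_\mu f\big),
\end{equation}
where $\Gamma_0$ is the scaling field and the $\Gamma_i$ are the lifted Lorentz
boosts. For massive particles and functions $\phi$ independent of $v$, this
identity is due to Wang \cite[Lemma 2.1]{Wang}, who applies it to the components
of the metric. It remains true when $\phi$ depends on $v$, so it can be applied
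to the Hamiltonian itself. Every error term is then a product
$\hZ^J\phi\,\hZ^Kf$, and the null structure is contained in bounds on $\phi$
alone. This replaces the two dozen families of error terms in
\cite[Sections 5 and 13]{BFJST}.

\subsubsection{Velocity averages}
The data for $f$ are small in $L^1$, whereas the Einstein equations require
velocity averages in $L^2_x$. We use the Sobolev embedding once, at $t=0$, to
place $f$ in a weighted $L^2_{x,v}$ space. No decay in $v$ can be spared, so the
weight is built from the data, like the frequency envelopes of Tao \cite{Tao}.
Decay in time comes from the weight $\langle x-tv/|v|\rangle$. We therefore need
neither an $L^1$ energy identity, nor a Klainerman--Sobolev inequality for
velocity averages, nor the Morawetz weight, nor the auxiliary transport systems
of \cite[Section 14]{BFJST}. Phase space $L^2$ estimates were used for this
system and its massive analogue in \cite{Ri,Ta,Wang}, and weighted $L^\infty$
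estimates along characteristics for the Vlasov--Maxwell system in \cite{Bi}.

\subsubsection{The Einstein equations}
Our unknown is the classical density $\sqrt{|\det g|}\,g^{-1}$, for which the
wave gauge condition is linear. The weak null structure found in \cite{LR05}
then follows from Lorentz invariance, by counting signatures as in \cite{CK}.
Growth in time is built into the energy weights as a power of
$(1+|t-r|)/(1+t+r)$, in the spirit of \cite{HV}. The weights in $t-r$ and the
Hardy inequality follow \cite{Al,LR10}, and the use of Lie derivatives follows
\cite{Li,LT}.

\subsubsection{What is retained from the original proof}
We commute with the lifted vector fields of \cite{FJS17}. Two further ideas are
taken from \cite{BFJST}. One is to lower the weight on $f$ by $2/3$ for each
homogeneous vector field. The other is to let the generic, $\cT\cU$ and
$\cL\cL$ components of the metric grow at different rates, with a loss of
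$t^{1/2}$ at top order. No result of \cite{BFJST} is used. We quote only the
reduction to wave coordinates, the local Cauchy theory (stated in Subsection
\ref{sec:local}), the Sobolev embeddings and the classical Klainerman--Sobolev
inequality.

\section{Strategy of the proof and outline of the paper}

\subsection{The Cauchy problem in wave coordinates}
Let $\eta$ be the Minkowski metric, $r=|x|$, and let $\nabla$ denote the flat
spacetime derivative. Fix a smooth function $\chi$ equal to $0$ on
$(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. For $M>0$ we write
\[
g=\eta+h,\qquad h=h^0+h^1,\qquad
h^0_{\mu\nu}=\chi\Big(\frac r{1+t}\Big)\frac Mr\,\delta_{\mu\nu}.
\]
An initial data set is a smooth solution
$(\R^3,\mathring g,\mathring k,\mathring f)$ of the constraint equations with
$\mathring g_{ij}=(1+\chi(r)M/r)\delta_{ij}+\mathring h^1_{ij}$, where
$\mathring h^1$ tends to zero at infinity. With $a^2=1-\chi(r)M/r$, we prescribe
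at $t=0$
\begin{equation}\label{data}
\begin{gathered}
g_{ij}=\mathring g_{ij},\quad g_{00}=-a^2,\quad g_{0i}=0,\quad f=\mathring f,\quad
\partial_tg_{ij}=-2a\mathring k_{ij},\quad
\partial_tg_{00}=2a^3\mathring g^{ij}\mathring k_{ij},\\
\partial_tg_{0i}=a^2\mathring g^{jk}\partial_j\mathring g_{ik}
-\tfrac12a^2\mathring g^{jk}\partial_i\mathring g_{jk}-a\partial_ia .
\end{gathered}
\end{equation}
In wave coordinates the Einstein equations become (see
\cite[Sections 3 and 4]{LR05})
\begin{equation}\label{reduced}
g^{\mu\nu}\partial_\mu\partial_\nu g=F(g)(\nabla g,\nabla g)-2T[f],\qquad
\partial_\mu\big(\sqrt{|\det g|}\,g^{\mu\nu}\big)=0 .
\end{equation}
The second equation holds initially by \eqref{data} and is propagated. All we
need to know about $F$ is that it is a linear combination of contractions of
$g^{-1}\otimes g^{-1}\otimes\nabla g\otimes\nabla g$.

\subsection{Vector fields}
The set $\mathbb K$ consists of the translations $\partial_\mu$ and the
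homogeneous fields
\[
\Omega_{ij}=x^i\partial_j-x^j\partial_i,\qquad
\Omega_{0i}=t\partial_i+x^i\partial_t,\qquad S=x^\mu\partial_\mu .
\]
To $Z\in\mathbb K$ we associate a field $\hZ$ acting on functions of $(t,x,v)$:
\[
\widehat\partial_\mu=\partial_\mu,\qquad
\widehat\Omega_{ij}=\Omega_{ij}+v_i\partial_{v_j}-v_j\partial_{v_i},\qquad
\widehat\Omega_{0i}=\Omega_{0i}+|v|\partial_{v_i},\qquad \widehat S=S .
\]
Products of $|I|$ such fields, or of the corresponding Lie derivatives, are
written $Z^I$, $\hZ^I$ and $\cL_Z^I$.

Let $L=\partial_t+\partial_r$, $\underline L=\partial_t-\partial_r$, and let
$e_1,e_2$ be orthonormal and tangent to the spheres. Put $\cL=\{L\}$,
$\cT=\{L,e_1,e_2\}$ and $\cU=\cT\cup\{\underline L\}$. If $\mathcal V$ and
$\mathcal W$ are two of these sets and $k$ is a $2$-tensor, then
$|k|_{\mathcal{VW}}$ is the sum of $|k(U,V)|$ over $U\in\mathcal V$ and
$V\in\mathcal W$, and
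$|\nabla k|_{\mathcal{VW}}=\sum_\mu|\partial_\mu k|_{\mathcal{VW}}$. Finally,
$\Sigma_t=\{t\}\times\R^3$ and
\[
\omega_a^b=(1+|t-r|)^{-a}\ \text{ for }r\le t,\qquad
\omega_a^b=(1+|t-r|)^{b}\ \text{ for }r>t .
\]

\subsection{Detailed statement of the main theorem}

\begin{theorem}\label{main}
Let $N\ge13$, $0<\gamma<\frac1{20}$ and $0<\delta<\frac\gamma{20}$. There is
$\epsilon_0>0$ with the following property. Suppose that
$\epsilon\le\epsilon_0$ and that an initial data set satisfies
\begin{align}
M^2+\sum_{|I|\le N+2}\Big(
\big\|(1+r)^{\frac12+\gamma+|I|}\partial_x\partial_x^I\mathring h^1\big\|_{L^2}^2
+\big\|(1+r)^{\frac12+\gamma+|I|}\partial_x^I\mathring k\big\|_{L^2}^2\Big)
&\le\epsilon,\label{hypg}\\
\sum_{|I|+|J|\le N+3}\big\|(1+r)^{\frac23N+10+|I|}(1+|v|)^{1+|J|}
\partial_x^I\partial_v^J\mathring f\big\|_{L^1_{x,v}}&\le\epsilon.\label{hypf}
\end{align}
Then its maximal Cauchy development is covered by global wave coordinates, is
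geodesically complete, and satisfies
$|g-\eta|+|\nabla g|\lesssim\sqrt\epsilon\,(1+|t|+r)^{-1/3}$. For $t\ge0$, the
Vlasov field obeys
\begin{equation}\label{conclf}
\begin{aligned}
\sum_{|I|\le N-1}\int_{\Sigma_t}\!\int|\hZ^If|\,|v|\,\dr v\,\dr x
&\lesssim\epsilon(1+t)^{\frac\delta2},\\
\sum_{|I|=N}\int_{\Sigma_t}\!\int|\hZ^If|\,|v|\,\dr v\,\dr x
&\lesssim\epsilon(1+t)^{\frac12+\delta},
\end{aligned}
\end{equation}
and the metric obeys
\begin{equation}\label{conclh}
\begin{aligned}
\sum_{|J|\le N-1}\int_{\Sigma_t}|\nabla\cL_Z^Jh^1|^2\,\omega_0^{1+2\gamma}\,\dr x
&\lesssim\epsilon(1+t)^{2\delta},\\
\sum_{|J|\le N-1}\int_{\Sigma_t}|\nabla\cL_Z^Jh^1|_{\cT\cU}^2\,
\omega_{2\gamma}^{1+\gamma}\,\dr x&\lesssim\epsilon(1+t)^{\delta},\\
\sum_{|J|=N}\int_{\Sigma_t}\frac{|\nabla\cL_Z^Jh^1|^2}{1+t+r}\,
\omega_\gamma^{2+2\gamma}\,\dr x&\lesssim\epsilon(1+t)^{2\delta},\\
\sum_{|J|\le N}\int_{\Sigma_t}|\nabla\cL_Z^Jh^1|_{\cL\cL}^2\,
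\omega_{1+2\gamma}^{1}\,\dr x&\lesssim\epsilon(1+t)^{\delta}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{rem}
Since $\delta$ can be arbitrarily small, one may take $\delta=\delta(\epsilon)$
with $\delta(\epsilon)\to0$ as $\epsilon\to0$. This is the formulation of
\cite[Theorem 2.1]{BFJST}. As in that paper, implicit constants may depend on
$N$, $\gamma$ and $\delta$. Remark \ref{uniform} shows that those in
\eqref{conclf} and \eqref{conclh} can in fact be chosen independent of $\delta$.
\end{rem}

\subsection{Scheme of the argument and organization of the paper}
We make one bootstrap assumption, which concerns only the metric. Given the
metric, the Vlasov equation is linear and is estimated directly. Up to small
powers of $t$, the argument closes at top order as follows. A spacetime bound on
the tangential derivatives of the $\cL\cL$ component shows that $\hZ^If$ grows
at most like $t^{1/2}$. The generic components of the metric inherit this
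growth. The $\cT\cU$ components gain up to $t^{-1/2}$ over the generic ones, and
the $\cL\cL$ component gains up to $t^{-1/2}$ over these. A gain of about
$t^{-1/4}$ at each step is enough, so there is room to spare.

Section \ref{sec:prel} fixes the notation and the norms. Sections \ref{sec:ein}
and \ref{sec:vl} contain the algebra of the two equations, and Section
\ref{sec:energy} the energy inequality. The bootstrap assumption and its
pointwise consequences are in Section \ref{sec:boot}. We estimate the Vlasov
field in Section \ref{sec:f}, improve the bootstrap assumption in Section
\ref{sec:source}, and conclude in Section \ref{sec:end}.

\section{Preliminaries}\label{sec:prel}

\subsection{Basic notations}
We work in $t\ge0$, move indices with $\eta$, and always take $\epsilon$ small in
terms of $N,\gamma,\delta$. We set $\jx=(1+r^2)^{1/2}$ and
\[
u=t-r,\qquad\sigma=1+|u|,\qquad\tau=1+t+r,\qquad\rho=\sigma/\tau,\qquad
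\tilde\tau=(1+t^2+r^2)^{1/2}\simeq\tau .
\]
Note that $1\le\rho^{-1}\le\min(\tau,1+2t)$. Every covector $\xi$ satisfies
\begin{equation}\label{frame}
\sum_{Z\in\mathbb K}|\xi(Z)|\simeq\tau\sum_{V\in\cT}|\xi(V)|+\sigma|\xi| .
\end{equation}
Indeed, $\lesssim$ follows from $|Z|\lesssim\tau$ and $|Zu|\lesssim\sigma$, and
$\gtrsim$ follows from
\[
(t+r)L=S+\tfrac{x^i}r\Omega_{0i},\quad
(t-r)\underline L=S-\tfrac{x^i}r\Omega_{0i},\quad
te_A=e_A^i\Omega_{0i},\quad re_A=\tfrac{x^i}re_A^j\Omega_{ij}.
\]

From now on $\cL_S$ denotes $S$ applied to Cartesian components. This changes
the Lie derivative by a multiple of the identity, which is harmless in sums over
$|I|\le n$. We abbreviate $k_I=\cL_Z^Ik$ and define
$|\onab k|=\tau^{-1}\sum_Z|\nabla_Zk|$. By \eqref{frame},
\begin{equation}\label{good}
|\onab k|\simeq\sum_{V\in\cT}|\nabla_Vk|+\rho|\nabla k|,\qquad
\sigma|\nabla k|\lesssim\tau|\onab k|\lesssim\sum_{|I|\le1}|k_I| .
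\end{equation}

Let $I^T$ and $I^P$ be the numbers of translations and of homogeneous fields in
$Z^I$. The fields $Z$ span a Lie algebra, and so do the $\hZ$. In both,
translations commute, the bracket of a translation with a homogeneous field is a
translation, and the bracket of two homogeneous fields is homogeneous. Hence
reordering a product only creates shorter products with the same number of
translations.

\subsection{The system of equations}
Define $H$ by $\sqrt{|\det g|}\,g^{\mu\nu}=\eta^{\mu\nu}+H^{\mu\nu}$. The map
$h\mapsto H$ is a smooth diffeomorphism near $0$. Its differential at $0$ is the
involution $k\mapsto k^\dagger=-k+\frac12(\tr k)\eta$. We put
\[
H^0=(h^0)^\dagger=-2\chi\Big(\frac r{1+t}\Big)\frac Mr\,\dr t\otimes\dr t,
\qquad H^1=H-H^0 ,
\]
so that, with remainders that are smooth functions of $h$ or of $H$,
\begin{equation}\label{hH}
H^1=(h^1)^\dagger+O(|h|^2),\qquad h^1=(H^1)^\dagger+O(|H|^2).
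\end{equation}
Let $\Box$ be the flat wave operator and
$\Box_H=\Box+H^{\mu\nu}\partial_\mu\partial_\nu$. Put $\hat v=v/|v|$, and
introduce the null vectors $w=(|v|,v)$ and $\hat w=(1,\hat v)$. Since $T[f]$ is
trace free, the chain rule turns \eqref{reduced} into
\begin{equation}\label{eqH}
\begin{gathered}
\Box_HH=B(\nabla H,\nabla H)+C(H)(\nabla H,\nabla H)+\fT,\qquad \dv H=0,\\
\fT=\int f\,\big(2\hat w\otimes\hat w+A(H,\hat v)\big)|v|\,\dr v .
\end{gathered}
\end{equation}
Here $A$ and $C$ are smooth and vanish at $H=0$, and $B$ is a symmetric bilinear
map with constant coefficients. It is Lorentz equivariant, because $F$ and the
map $h\mapsto H$ are.

Write the solution of the mass shell relation as $v_0=-E(t,x,v)$, with
$E=|v|+\phi$. Solving $(\eta+H)^{\mu\nu}v_\mu v_\nu=0$ gives
\begin{equation}\label{phi}
\phi=\frac{H(w,w)}{2|v|}+|v|\,\Phi(H,\hat v),\qquad
\Phi\text{ smooth},\quad\Phi=O(|H|^2).
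\end{equation}
Differentiating the mass shell relation yields
$g^{i\mu}v_\mu=g^{0\mu}v_\mu\,\partial_{v_i}E$ and
$\frac12\partial_ig^{\mu\nu}v_\mu v_\nu=g^{0\mu}v_\mu\,\partial_iE$. The Vlasov
equation is therefore
\begin{equation}\label{eqf}
\X f=0,\qquad
\X:=\partial_t+\partial_vE\cdot\partial_x-\partial_xE\cdot\partial_v .
\end{equation}
The flow of $\X$ preserves $\dr x\,\dr v$.

\subsection{Null components}
We select components by contracting with the vector fields themselves. For a
symmetric $2$-tensor $k$, put
\[
\Pi_0k=k,\qquad
\Pi_1k=\big(\tilde\tau^{-1}k(Z,\partial_\mu)\big)_{Z\in\mathbb K,\,0\le\mu\le3},
\qquad\Pi_2k=\tilde\tau^{-2}k(S,S),
\]
and
\[
|k|_j=|\Pi_jk|+\rho|k|,\qquad|\nabla k|_j=\sum_\mu|\partial_\mu k|_j,\qquad
|\onab k|_j=\tau^{-1}\sum_Z|\nabla_Zk|_j .
\]
Each $\Pi_j$ is a smooth matrix acting on the Cartesian components of $k$.

\begin{lemma}\label{proj}
We have $|k|_0\simeq|k|$, $|k|_1\simeq|k|_{\cT\cU}+\rho|k|$ and
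$|k|_2\simeq|k|_{\cL\cL}+\rho|k|$. Moreover,
\begin{gather}
|\nabla^p\Pi_j|\lesssim\tau^{-p},\qquad|L\Pi_j|\lesssim\rho\tau^{-1},\qquad
|(\nabla\Pi_j)k|\lesssim\tau^{-1}|k|_{j-1}\qquad(j=1,2),\label{proj1}\\
|Z^I(\Pi_jk)|\lesssim\sum_{|J|\le|I|}|k_J|_j,\qquad
\sigma|\nabla k|_j\lesssim\sum_{|J|\le1}|k_J|_j\qquad(j=0,1,2).\label{proj2}
\end{gather}
\end{lemma}

\begin{proof}
The equivalences follow from \eqref{frame} and from $2S=\tau L+O(\sigma)$. The
first and third bounds in \eqref{proj1} follow by differentiation. For the
second, use $|S\Pi_j|\lesssim\tau^{-1}$ and again $\tau L=2S+O(\sigma)$. The
first bound in \eqref{proj2} follows by iterating
\[
Z\big(k(U,V)\big)=(\cL_Zk+2\delta_Z^Sk)(U,V)+k([Z,U],V)+k(U,[Z,V]),
\]
where $\delta^S_Z$ is $1$ if $Z=S$ and $0$ otherwise. For $j=2$, note that
$[Z,S]$ is zero or a translation and that
$\tau^{-2}|k(\partial_\mu,S)|\lesssim\rho|k|$. The second bound follows by
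applying \eqref{good} to $k$ and to the components of $\Pi_jk$.
\end{proof}

\subsection{Analysis on the cotangent bundle}
Let $\T_\eta=w^\mu\partial_\mu$, $\Gamma_0=S$ and
$\Gamma_i=\widehat\Omega_{0i}$. Direct computation, with an integration by parts
in the last case, gives
\begin{equation}\label{lift}
\T_\eta\hZ=(\hZ+\delta_Z^S)\T_\eta,\qquad
\hZ\big(k(w,w)\big)=(\cL_Zk)(w,w),\qquad
Z\!\int\psi\frac{\dr v}{|v|}=\int\hZ\psi\frac{\dr v}{|v|}.
\end{equation}
Pairing with a constant tensor, we deduce from the last two identities that
\begin{equation}\label{liftT}
\cL_Z\int\psi\,\hat w\otimes\hat w\,|v|\,\dr v
=\int\hZ\psi\;\hat w\otimes\hat w\,|v|\,\dr v .
\end{equation}
Define
\[
z=\big(1+|x-t\hat v|^2\big)^{1/2},\qquad
\theta=\Big|\hat v-\frac xr\Big|=|\hat w-L|,\qquad
\Lambda=\frac1\tau+\frac{\theta^2}\sigma .
\]

\begin{lemma}\label{zlemma}
We have $\T_\eta z=0$, $|\nabla z|\lesssim1$, $|\Gamma_\mu z|\le z$, and
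$\T_\eta u=\frac12|v|\theta^2$. Moreover,
\begin{equation}\label{z}
\sigma+\tau\theta\lesssim z\lesssim\tau,\qquad
\int_{\mathbb S^2}z^{-p}\,\dr\hat v\lesssim\tau^{-2}\sigma^{2-p}\quad(p>2).
\end{equation}
\end{lemma}

\begin{proof}
The vector $y=x-t\hat v$ satisfies $\T_\eta y=0$, $Sy=y$ and
$\Gamma_iy=-y_i\hat v$. Also $\theta^2=2(1-\hat v\cdot x/r)$. This proves the
first assertions. For \eqref{z}, use $z^2=1+u^2+tr\theta^2$,
$\tau^2\simeq\sigma^2+tr$ and $\dr\hat v=2\pi\theta\,\dr\theta$. The integral is
$\lesssim\min(\sigma^{-p},\sigma^{2-p}/(tr))$.
\end{proof}

\subsection{The energy norms}
Put $\alpha=\delta/18$. We estimate the metric at two orders $n$, with the
following exponents:
\[
\begin{array}{c|ccc}
 &c_0&c_1&c_2\\\hline
n=N-1&4\alpha&\alpha&\alpha\\
n=N&\frac12+4\alpha&\frac14&\alpha
\end{array}
\]
The dependence on $n$ is usually left implicit. In both rows,
\begin{equation}\label{exps}
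c_0\ge4\alpha,\quad c_j\ge\alpha,\quad 0\le c_{j-1}-c_j\le\tfrac12,\quad
c_0-c_j\le\tfrac56,\quad c_1\le\min(\tfrac12,c_0-\alpha).
\end{equation}
Let $\varpi=\omega_{c_0+\alpha}^{1/2+\gamma}$. On a slab $[0,t_*]\times\R^3$,
define
\[
\|\psi\|_c^2=\int_0^{t_*}\!\!\int_{\Sigma_t}|\rho^c\varpi\psi|^2\,
\frac{\dr x\,\dr t}\tau,\qquad D_j[k]=|\nabla k|_j+\sigma^{-1}|k|_j .
\]
The norm $\|\cdot\|_c$ decreases as $c$ increases, and
$\|\rho^a\psi\|_c=\|\psi\|_{c+a}$. Our energies are
\begin{gather*}
\cE_n[k]=\sum_{j=0}^2\Big(\sup_{t\le t_*}
\big\|\rho^{c_j}\varpi D_j[k]\big\|_{L^2(\Sigma_t)}
+\big\|D_j[k]\big\|_{c_j}+\big\||\onab k|_j\big\|_{c_j-\frac12}\Big),\\
\cE=\sum_{n=N-1}^N\ \sum_{|I|\le n}\cE_n[H^1_I].
\end{gather*}
We abbreviate $D_j=\sum_{|I|\le n}D_j[H^1_I]$ and
$\oD_j=\sum_{|I|\le n}|\onab H^1_I|_j$. Terms involving only $H^0$ will be
bounded by multiples of
\[
b=\tau^{-2}\mathbf 1_{\{2r\le1+t\}}+\tau^{-3}.
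\]
Since $\varpi b\lesssim\tau^{-2}$, we have $\|b\|_0\lesssim1$.

\subsection{Functional inequalities}

\begin{lemma}\label{hardy}
Let $0\le c\le c_0$ and $p\in\{0,1\}$. If $\psi$ tends to zero at spatial
infinity, then
\[
\int_{\Sigma_t}\tau^{-p}\rho^{2c}\varpi^2\sigma^{-2}\psi^2\,\dr x\lesssim
\int_{\Sigma_t}\tau^{-p}\rho^{2c}\varpi^2(\partial_r\psi)^2\,\dr x .
\]
\end{lemma}

\begin{proof}
Let $m=r^2\tau^{-p}\rho^{2c}\varpi^2\sigma^{-1}$. Then
$\sigma\partial_r\log m=\sigma\big(\frac2r-\frac{p+2c}\tau\big)+\beta$, where
$\beta=2\gamma+2c$ for $r>t$ and $\beta\ge1$ for $r<t$. The first term is at
least $-\max(2c-1,0)$, so $\partial_rm\ge2\gamma m/\sigma$. On each ray we get
\[
2\gamma\int m\sigma^{-1}\psi^2\,\dr r\le\int(\partial_rm)\psi^2\,\dr r
=-2\int m\psi\,\partial_r\psi\,\dr r,
\]
and we conclude by the Cauchy--Schwarz inequality. There is no boundary term,
since $(m\psi^2)(R)\lesssim\int_R^\infty m\sigma(\partial_r\psi)^2\dr r$ for
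large $R$.
\end{proof}

\begin{lemma}\label{KS}
For $m=\rho^c\varpi$ or $m=\rho^c\varpi\sigma^{-1}$, we have on $\Sigma_t$
\[
\tau\sigma^{1/2}m|\psi|\lesssim\sum_{|I|\le2}\|mZ^I\psi\|_{L^2(\Sigma_t)} .
\]
\end{lemma}

\begin{proof}
For $m=1$ this is the Klainerman--Sobolev inequality \cite[Chapter II]{So}. The
smooth function $\tilde u=(t^2-r^2)/\tilde\tau$ has the sign of $u$ and
satisfies $1+|\tilde u|\simeq\sigma$ and $|Z^I\tilde u|\lesssim\sigma$.
Replacing $\tau,u$ by $\tilde\tau,\tilde u$ in $m$, and smoothing near
$\tilde u=0$, gives $\tilde m\simeq m$ with $|Z^I\tilde m|\lesssim m$. Apply the
unweighted inequality to $\tilde m\psi$.
\end{proof}

\section{Structure and commutation of the Einstein equations}\label{sec:ein}

\subsection{Wave gauge condition}
For a symmetric tensor $k$ and $V\in\cU$,
\[
(\dv k)(V)=-\tfrac12(\nabla_{\underline L}k)(L,V)
-\tfrac12(\nabla_Lk)(\underline L,V)+\textstyle\sum_A(\nabla_{e_A}k)(e_A,V).
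\]
Consequently,
\begin{equation}\label{gauge}
|\nabla k|_{\cL\cU}\lesssim|\onab k|+|\dv k|,\qquad
|\nabla k|_{\cL\cT}\lesssim|\onab k|_1+|\dv k| .
\end{equation}
Since $\dv\cL_Zk=(\cL_Z+\delta_Z^S)\dv k$, every $H_I$ is divergence free. The
tensor $H^0$ is divergence free and solves $\Box H^0=0$ where $2r\ge1+t$. Hence,
for all $I$ and $p$,
\begin{equation}\label{H0}
|\nabla^pH^0_I|\lesssim M\tau^{-1-p},\qquad
|\dv H^1_I|+\tau|\Box H^0_I|\lesssim Mb .
\end{equation}

\subsection{The weak null structure}

\begin{lemma}\label{null}
If $k$ and $k'$ are symmetric and divergence free, then for $j=0,1,2$,
\[
|B(\nabla k,\nabla k')|_j\lesssim|\onab k||\nabla k'|+|\nabla k||\onab k'|_j
+\mathbf 1_{j=0}\,|\nabla k|_1|\nabla k'|_1 .
\]
\end{lemma}

\begin{proof}
The signature of a null frame component is the number of its arguments equal to
$L$ minus the number equal to $\underline L$. The map $B$ is equivariant under
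the boosts $(L,\underline L)\mapsto(\lambda L,\lambda^{-1}\underline L)$. So a
component of $B(\nabla k,\nabla k')$ of signature $s$ is a linear combination of
products of components of $\nabla k$ and $\nabla k'$ whose signatures satisfy
$s_1+s_2=s$.

A component of $\nabla k$ of signature $\ge0$ is either a tangential derivative
of a $\cT\cU$ component or the $\underline L$ derivative of an $\cL\cT$
component. By \eqref{gauge} it is $O(|\onab k|_1)$. This settles the products
with $s_1\ge0$. Assume now $s_1\le-1$, so that $s_2\ge s+1$.
\begin{itemize}
\item For the $\cL\cL$ component, $s=2$, and the second factor is
$(\nabla_Lk')(L,L)=O(|\onab k'|_2)$.
\item For the $\cT\cU$ components, $s\ge-1$, and the second factor is
$O(|\onab k'|_1)$.
\item For $s=-2$, either $s_2\ge0$ again or $s_1=s_2=-1$. A component of
$\nabla k$ of signature $-1$ is $O(|\nabla k|_1+|\onab k|)$, and likewise for
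$k'$.
\end{itemize}
Finally, $\rho|B(\nabla k,\nabla k')|\lesssim|\onab k||\nabla k'|$ by
\eqref{good}.
\end{proof}

\subsection{Commutation formula}

\begin{lemma}\label{comE}
We have $\Box_HH^1_I=-\Box H^0_I+R_I$, where $R_I$ is a linear combination of
\[
H_J^{\mu\nu}\partial_\mu\partial_\nu H^1_K,\quad
H_J^{\mu\nu}\partial_\mu\partial_\nu H^0_K,\quad
B(\nabla H_J,\nabla H_K),\quad
\big(C(H)(\nabla H,\nabla H)\big)_J,\quad\fT_J,
\]
with $|J|+|K|\le|I|$, and with $|K|<|I|$ in the first term.
\end{lemma}

\begin{proof}
The operator $\cL_Z+2\delta_Z^S$ maps $\Box k$ to $\Box\cL_Zk$. If $P(k,k')$ is
$k^{\mu\nu}\partial_\mu\partial_\nu k'$ or $B(\nabla k,\nabla k')$, it maps
$P(k,k')$ to $P(\cL_Zk,k')+P(k,\cL_Zk')$, by Lorentz equivariance and scaling.
Apply these operators successively to \eqref{eqH}.
\end{proof}

\section{Commutation of the Vlasov equation}\label{sec:vl}

Let $\{\phi,\psi\}=\partial_v\phi\cdot\partial_x\psi
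-\partial_x\phi\cdot\partial_v\psi$, so that
$|v|\X\psi=\T_\eta\psi+|v|\{\phi,\psi\}$. We first prove \eqref{key0}.

\begin{lemma}\label{key}
For every function $\psi(t,x,v)$,
\[
|v|\X\psi=\T_\eta\psi+\sum_{\mu=0}^3
\big(\Gamma_\mu\phi\;\partial_\mu\psi-\partial_\mu\phi\;\Gamma_\mu\psi\big).
\]
\end{lemma}

\begin{proof}
We have
\[
\sum_\mu\Gamma_\mu\phi\,\partial_\mu\psi
=t\sum_\mu\partial_\mu\phi\,\partial_\mu\psi
+x^i(\partial_i\phi\,\partial_t\psi+\partial_t\phi\,\partial_i\psi)
+|v|\,\partial_v\phi\cdot\partial_x\psi .
\]
All terms on the right except the last are symmetric in $\phi$ and $\psi$.
\end{proof}

\begin{prop}\label{comV}
The function $|v|\X(\hZ^If)$ is a linear combination, with constant
coefficients, of products $\hZ^J\phi\;\hZ^Kf$ such that
\[
1\le|K|\le|I|,\qquad|J|+|K|\le|I|+2,\qquad K^P\le I^P-1+\min(J^T,2).
\]
\end{prop}

\begin{proof}
Take $\psi=f$ in Lemma \ref{key} and apply the operators $\hZ+\delta_Z^S$
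successively, using \eqref{lift} and the Leibniz rule. In the terms where all of
$\hZ^I$ falls on $\partial_\mu f$ or $\Gamma_\mu f$, commute it past
$\partial_\mu$ or $\Gamma_\mu$. The terms with $|I|+1$ derivatives on $f$ then
add up to $|v|\X(\hZ^If)$. The others are products $\hZ^J\phi\,\hZ^Kf$ with
\[
1\le|K|\le|I|,\qquad J^T+K^T=I^T+1,\qquad J^P+K^P\le I^P+1 .
\]
In particular $K^P\le I^P+1$, and also $K^P\le|I|-K^T=I^P-1+J^T$.
\end{proof}

\section{Energy estimates for the wave equation}\label{sec:energy}

Put $\kappa=\epsilon^{1/3}$. In this section we assume that $\dv H=0$ and
\begin{equation}\label{bg}
|H|\lesssim\kappa\rho^{5/6},\qquad|\nabla H|\lesssim\kappa\sigma^{-4/3},\qquad
|H|_{\cL\cU}\lesssim\kappa\rho,\qquad|\nabla H|_{\cL\cU}\lesssim\kappa\tau^{-1}.
\end{equation}
The functions being estimated have finite norms and tend to zero at spatial
infinity.

\begin{lemma}\label{scalar}
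For $\alpha\le c\le c_0$,
\[
\sup_{t\le t_*}\|\rho^c\varpi\nabla\psi\|_{L^2(\Sigma_t)}+\|\nabla\psi\|_c
+\|\onab\psi\|_{c-\frac12}
\lesssim\|\varpi\nabla\psi\|_{L^2(\Sigma_0)}+\|\tau\Box_H\psi\|_c .
\]
\end{lemma}

\begin{proof}
Let $Q^\mu=(\eta+H)^{\mu\nu}\partial_\nu\psi\,\partial_t\psi
-\frac12\delta^\mu_0(\eta+H)(\dr\psi,\dr\psi)$. Then
$-Q^0\simeq|\nabla\psi|^2$. For any Lipschitz weight $W$,
\begin{equation}\label{identity}
\Big[\int_{\Sigma_t}-WQ^0\Big]_0^{t}+\iint Q^\mu\partial_\mu W
=\iint W\Big(\tfrac12\partial_tH(\dr\psi,\dr\psi)
-\Box_H\psi\,\partial_t\psi\Big).
\end{equation}
Suppose that $W=W(\tau,u)$ is nonincreasing in both variables. The part of
$Q^\mu\partial_\mu W$ which does not contain $H$ is
\begin{equation}\label{bulk}
\tfrac12|W_\tau|\Big((\underline L\psi)^2+\sum_A(e_A\psi)^2\Big)
+\tfrac12|W_u|\Big((L\psi)^2+\sum_A(e_A\psi)^2\Big).
\end{equation}
The covector $\dr\psi$ is a multiple of $\dr u$ up to $O(|\onab\psi|)$, and
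$\dr u$ is dual to $-L$. So
$|k(\dr\psi,\dr\psi)|\lesssim|k|_{\cL\cU}|\nabla\psi|^2+|k||\onab\psi|^2$ for
any symmetric $k$. The rest of $Q^\mu\partial_\mu W$, together with the term
containing $\partial_tH$, is therefore bounded by a multiple of
\begin{equation}\label{errors}
\big(|W_\tau||H|+|W_u||H|_{\cL\cU}+W|\nabla H|_{\cL\cU}\big)|\nabla\psi|^2
+\big(|W_u||H|+W|\nabla H|\big)|\onab\psi|^2 .
\end{equation}

Take $W=\rho^{2c}\varpi^2$. Since $\alpha\le c\le c_0$, we have
$-W_\tau\simeq W/\tau$ and $-W_u\simeq W/\sigma$. Then \eqref{bulk} is
comparable to $W(\tau^{-1}|\nabla\psi|^2+\sigma^{-1}|\onab\psi|^2)$, whose
integral is $\|\nabla\psi\|_c^2+\|\onab\psi\|_{c-1/2}^2$. By \eqref{bg}, the
expression \eqref{errors} is $O(\kappa)$ times the same quantity and can be
absorbed. The remaining term in \eqref{identity} is at most
$\|\tau\Box_H\psi\|_c\|\nabla\psi\|_c$.
\end{proof}

\begin{prop}\label{energy}
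For $n\in\{N-1,N\}$ and every symmetric tensor $k$,
\[
\cE_n[k]\lesssim\|\varpi\nabla k\|_{L^2(\Sigma_0)}
+\sum_{j=0}^2\big\|\tau|\Box_Hk|_j\big\|_{c_j}.
\]
\end{prop}

\begin{proof}
We bound the summands $j=0,1,2$ of $\cE_n[k]$ in turn, by applying Lemmas
\ref{scalar} and \ref{hardy} to $\psi=\Pi_jk$ with $c=c_j$. For $j=0$ this is
immediate. Let $j\ge1$. Then
\[
[\Box_H,\Pi_j]k=-(L\Pi_j)\nabla_{\underline L}k-(\underline L\Pi_j)\nabla_Lk
+2\sum_A(e_A\Pi_j)\nabla_{e_A}k+2H^{\mu\nu}\partial_\mu\Pi_j\,\partial_\nu k
+(\Box_H\Pi_j)k .
\]
Thus \eqref{proj1} gives
\begin{align*}
\tau|\Box_H\psi|&\lesssim\tau|\Box_Hk|_j+|\onab k|_{j-1}+\rho^{5/6}D_0[k],\\
D_j[k]&\lesssim|\nabla\psi|+\sigma^{-1}|\psi|+\rho D_0[k],\\
|\onab k|_j&\lesssim|\onab\psi|+\rho D_{j-1}[k]+\rho|\onab k| .
\end{align*}
The first two lines are measured with the exponent $c_j$, and the third with
$c_j-\frac12$. Since $c_{j-1}\le c_j+\frac12$ and $c_0\le c_j+\frac56$, the
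terms on the right that contain neither $\psi$ nor $\Box_Hk$ are controlled by
the summands already estimated. On $\Sigma_0$ we have
$|\nabla\psi|\lesssim D_0[k]$, and Lemma \ref{hardy} applies.
\end{proof}

\section{Bootstrap assumption and pointwise decay of the metric}
\label{sec:boot}

\subsection{The norms of the Vlasov field and the initial data}
For $i\in\mathbb Z$, let $\epsilon_i$ be the contribution of the shell
$\mathcal A_i=\{2^i\le|v|\le2^{i+1}\}$ to the left side of \eqref{hypf}, so that
$\sum\epsilon_i\le\epsilon$. Define
\[
\zeta(s)=\sum_{i\in\mathbb Z}\Big(\frac{\epsilon_i}\epsilon+2^{-|i|}\Big)
\min\Big(\frac s{2^i},\frac{2^i}s\Big),\qquad
\dm=\frac{\zeta(|v|)}{|v|^3}\,\dr v .
\]
Then $|s\zeta'(s)|\le\zeta(s)$, and $\epsilon_i\le2\epsilon\zeta(|v|)$ on
$\mathcal A_i$. The measure $\mathfrak m$ is rotation invariant and has total
mass $O(1)$, so \eqref{z} gives
\begin{equation}\label{zm}
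\int z^{-p}\,\dm\lesssim\tau^{-2}\sigma^{2-p}\qquad(p>2).
\end{equation}
We measure the Vlasov field by
\[
G_n=\frac{|v|^4}{\zeta(|v|)}\sum_{|I|\le n}z^{\frac23(N-I^P)}|\hZ^If| .
\]
Note that $|\hZ^If|\,|v|\,\dr v\le G_n\,\dm$ for $|I|\le n\le N$.

\begin{lemma}\label{initial}
At $t=0$,
\[
\sum_{|I|\le N}\|\varpi\nabla H^1_I\|_{L^2}\lesssim\sqrt\epsilon,\qquad
\|z^8G_5\|_{L^\infty}+\|z^3G_N\|_{L^2(\dr x\,\dm)}\lesssim\epsilon .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: elimination of time derivatives.} On $\Sigma_0$, put
\[
\mathring D=|H^1|+\sum_{p\le N}\jx^{1+p}|\partial_x^p\nabla H^1|,\qquad
\mathring F_n=\sum_{p+q\le n}\jx^p|v|^q|\partial_x^p\partial_v^q\mathring f| .
\]
The terms linear in $M$ cancel in the formula \eqref{data} for
$\partial_tg_{0i}$, and $\partial_th^0$ has compact support. So \eqref{hypg} and
\eqref{hH}, with Lemma \ref{hardy} and the Sobolev inequality on dyadic annuli,
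give
\[
\|\jx^{\gamma-\frac12}\mathring D\|_{L^2}+\|\jx\mathring D\|_{L^\infty}
\lesssim\sqrt\epsilon .
\]
The embedding $W^{3,1}(\R^3_x)\subset L^\infty$ and \eqref{hypf} give
$\int\mathring F_N|v|\,\dr v\lesssim\epsilon\jx^{-4}$. We claim that
\begin{align*}
\jx^p|\nabla^pH^1|&\lesssim\mathring D+\sqrt\epsilon\,\jx^{-2}&&(p\le N+1),\\
\jx^p|v|^q|\nabla^p\partial_v^qf|&\lesssim\mathring F_{p+q}&&(p+q\le N).
\end{align*}
This holds by definition if $H^1$ carries at most one time derivative and $f$
carries none. Suppose it holds for fewer than $l$ time derivatives. For such
derivatives we then have $|\nabla^pH|\lesssim\sqrt\epsilon\jx^{-1-p}$, and hence
$\jx^p|v|^q|\nabla^p\partial_v^qE|\lesssim|v|$. Solve \eqref{eqf} for
$\partial_tf$ and \eqref{eqH} for $\partial_t^2H^1$, and differentiate. This
expresses the terms with $l$ time derivatives through those with fewer, and the
Leibniz rule gives the claim. The term $\sqrt\epsilon\jx^{-2}$ accounts for
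$\fT$, for $\Box H^0$, and for products of at least two factors $H^0$.

The first assertion of the lemma follows. Also, $\hZ^I$ is a sum of operators
$\nabla^p\partial_v^q$ with $p+q\le|I|$, whose coefficients on $\Sigma_0$ are
$O(\jx^p|v|^q)$. Hence $|\hZ^If|\lesssim\mathring F_{|I|}$.

\emph{Step 2: Sobolev embedding.} In dimension six, $W^{6,1}\subset L^\infty$
and $W^{3,1}\subset L^2$. Apply this to the derivatives of
$2^{4i}\mathring f(x,2^iv)$ on the product of a unit cube with $\mathcal A_0$,
and sum over the cubes. With $\ell=\frac23N+8$, we obtain
\[
\sup_{\R^3\times\mathcal A_i}\jx^\ell|v|^4\mathring F_5\lesssim\epsilon_i,\qquad
\int_{\R^3\times\mathcal A_i}\big(\jx^\ell|v|^4\mathring F_N\big)^2\,
\frac{\dr x\,\dr v}{|v|^3}\lesssim\epsilon_i^2 .
\]
Since $z=\jx$ at $t=0$ and $\epsilon_i/\zeta\le2\epsilon$ on $\mathcal A_i$, we
conclude that $z^8G_5\lesssim\epsilon$ and
$\|z^3G_N\|^2_{L^2(\dr x\,\dm)}\lesssim\epsilon\sum\epsilon_i\le\epsilon^2$.
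\end{proof}

\subsection{Local theory and the bootstrap assumption}\label{sec:local}
Like \cite{BFJST}, we rely on the standard local theory of the reduced system;
see \cite{CB,Ri} and, for massless particles, \cite{Sv}. We use it in the
following form. The data determine a unique solution of \eqref{eqH} and
\eqref{eqf} on a maximal slab $[0,t_{\max})\times\R^3$. The norms
\[
\sum_{p\le N}\big\|\jx^{\frac12+\gamma+p}\nabla^{p+1}H^1\big\|_{L^2(\Sigma_t)},
\qquad\sum_{p+q\le N}\big\|\jx^{\frac23N+3+p}|v|^{4+q}\zeta^{-1}
\nabla^p\partial_v^qf\big\|_{L^2(\dr x\,\dm)}
\]
are finite and continuous in $t$. The solution continues as long as $H$ stays
small and the first norm stays bounded. These statements come from the usual
iteration in Sobolev spaces. Small and large momenta play no role in it, since
$\mathfrak m$ is finite and the coefficients of $\X$ in the variables
$(x,\log|v|,\hat v)$ do not depend on $|v|$. The second norm does not enter the
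continuation criterion because \eqref{eqf} is linear in $f$.

On bounded time intervals $\sigma\simeq\tau\simeq\jx$. By \eqref{good}, $\cE$ is
therefore finite, is continuous in $t_*$, and controls the first norm above. By
Lemmas \ref{initial} and \ref{hardy}, $\cE\lesssim\sqrt\epsilon$ for small
$t_*$. From now on we assume that $t_*<t_{\max}$ is such that
\begin{equation}\label{boot}
\cE\le\kappa=\epsilon^{1/3},
\end{equation}
and we work on $[0,t_*]\times\R^3$. No constant below depends on $t_*$. Recall
that $M\le\sqrt\epsilon\le\kappa$.

\subsection{Pointwise estimates}

\begin{prop}\label{pointwise}
For $|I|\le N-3$, the following bounds hold for $H$, and for $H^0$ and $H^1$
separately:
\begin{gather}
\tau D_0[H_I]\lesssim\kappa\rho^{-4\alpha}\sigma^{-1/3},\qquad
\tau|\nabla H_I|_1\lesssim\kappa\rho^{-\alpha},\label{P1}\\
|H_I|\lesssim\kappa\rho^{5/6}\sigma^{-1/3-I^T},\qquad
|\nabla H_I|\lesssim\kappa\rho^{5/6}\sigma^{-4/3}.\label{P2}
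\end{gather}
For $|I|\le N-4$,
\begin{equation}\label{P3}
|\onab H_I|+|\nabla H_I|_{\cL\cU}
\lesssim\kappa\tau^{-1}\rho^{5/6}\sigma^{-1/3-I^T},\qquad
|H_I|_{\cL\cU}\lesssim\kappa\tau^{-1}\sigma^{2/3}.
\end{equation}
In particular \eqref{bg} holds.
\end{prop}

\begin{proof}
We use the exponents of order $N-1$ and put $\sigma_-=1+\max(t-r,0)$. Apply
Lemma \ref{KS} to $\Pi_j\partial_\mu H^1_I$ and to $\Pi_jH^1_I$, using
\eqref{proj2}. This gives
\[
\tau D_j[H^1_I]\lesssim\kappa\rho^{-c_j}\sigma^{-1/2}\varpi^{-1}
\le\kappa\rho^{-c_j}\sigma^{-1}\sigma_-^{2/3}.
\]
By \eqref{H0}, $H^0_I$ obeys the final bound too. This proves \eqref{P1}, and
\eqref{P2} without the factor $\sigma^{-I^T}$. To gain that factor, move the
translations in $\cL_Z^I$ to the left and use \eqref{good} once for each of
them. The first bound in \eqref{P3} then follows from \eqref{good} and
\eqref{gauge}.

The same two inequalities give
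$|\nabla H_I|_{\cL\cU}\lesssim\kappa\tau^{-2}\rho^{-4\alpha}\sigma_-^{2/3}$.
Integrate this in $r$ from infinity, at fixed $t$. The null frame is constant
along rays and $\sigma_-$ is nonincreasing in $r$. A dyadic region
$\tau\simeq R$ contributes $O(R^{-1})$ to
$\int\tau^{-2}\rho^{-4\alpha}\dr r$. The last bound follows.
\end{proof}

\section{Estimates for the particle density}\label{sec:f}

\subsection{Bounds on the Hamiltonian}
By \eqref{phi}, \eqref{lift} and the chain rule,
\begin{equation}\label{Zphi}
\frac{|\hZ^J\phi|}{|v|}\lesssim\sum|H_{J_1}(\hat w,\hat w)|
+\sum_{q\ge2}\sum|H_{J_1}|\cdots|H_{J_q}| .
\end{equation}
The sums are finite, and in each term $\sum|J_i|\le|J|$. Moreover
$\sum J_i^T=J^T$, because translations annihilate functions of $v$.

\begin{lemma}\label{philow}
Let $|J|\le N-4$ and $p=\min(J^T,2)$. Then
\[
|\hZ^J\phi|\lesssim\kappa|v|\Lambda\sigma^{2/3}\qquad\text{and}\qquad
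|\hZ^J\phi|\lesssim\kappa|v|\Lambda z^{\frac23(1-p)} .
\]
\end{lemma}

\begin{proof}
Since $|\hat w-L|=\theta$, we have
$|k(\hat w,\hat w)|\lesssim|k|_{\cL\cU}+\theta^2|k|$. By \eqref{P2}, the terms
$\theta^2|H_{J_1}|$ and the products in \eqref{Zphi} are bounded by a multiple
of
\[
\kappa\theta^2\rho^{5/6}\sigma^{-1/3-p}+\kappa^2\rho^{5/3}\sigma^{-2/3-p}
\le\kappa\Lambda\rho^{2/3}\sigma^{2/3-p}.
\]
If $p=0$, then \eqref{P3} gives
$|H_{J_1}|_{\cL\cU}\lesssim\kappa\Lambda\sigma^{2/3}$. If $p\ge1$, then
$H_{J_1}$ is a combination of tensors $\partial_\mu H_I$ with $I^T\ge p-1$, and
\eqref{P3} gives
$|H_{J_1}|_{\cL\cU}\lesssim\kappa\Lambda\rho^{2/3}\sigma^{2/3-p}$. Now
$\rho^{2/3}\sigma^{2/3-p}$ is at most $1$ for $p=1$ and at most $\tau^{-2/3}$
for $p=2$. We conclude using $\sigma\lesssim z\lesssim\tau$.
\end{proof}

For the higher derivatives of $\phi$ we use, for $n\in\{N-1,N\}$, the function
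\[
\Theta_n(t,x)=\sum_{|J|\le n+1}\big(|H_J|_{\cL\cL}+\rho^{5/6}|H_J|\big).
\]

\begin{lemma}\label{phihigh}
We have $|\hZ^J\phi|\lesssim|v|z\Theta_n$ for $|J|\le n+1$. With $c_0=c_0(n)$,
\[
\int_0^t\|\tau^{-1}\sigma^{-2}\Theta_n\|_{L^2(\Sigma_s)}\,\dr s
\lesssim\kappa(1+t)^{c_0-3\alpha}.
\]
\end{lemma}

\begin{proof}
In \eqref{Zphi}, use $|k(\hat w,\hat w)|\lesssim|k|_{\cL\cL}+\theta|k|$ and
$\theta\lesssim z/\tau\le z\rho$. In each product, all factors but one obey
\eqref{P2}. This proves the first assertion.

For the second, take $D_j$, $\oD_j$ and $\varpi$ at order $N$, for both values
of $n$. Put
\[
\Xi=D_2+\rho^{1/2}D_1+\rho^{5/6}D_0+\rho^{-1/2}\oD_2+\rho^{1/3}\oD_0 .
\]
By \eqref{boot}, $\|\Xi\|_\alpha\lesssim\kappa$. Clearly
$\Theta_{N-1}\lesssim M\tau^{-1}+\sigma\Xi$. For $|J|=N+1$ write
$H^1_J=\cL_Zk$, where $k=H^1_I$ and $|I|=N$. The difference between
$(\cL_Zk)(L,L)$ and $(\nabla_Zk)(L,L)$ is $O(|k|_{\cL\cU})$. Hence
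\[
|H^1_J|_{\cL\cL}+\rho^{5/6}|H^1_J|
\lesssim\tau\oD_2+\sigma D_1+\rho^{5/6}(\tau\oD_0+\sigma D_0)
\lesssim\sigma\rho^{-1/2}\Xi .
\]
As $\rho^{-1}\le1+2t$, we have in both cases
$\Theta_n\lesssim M\tau^{-1}+(1+t)^{c_0(n)-4\alpha}\sigma\Xi$. The contribution
of the first term is $O(M\log(2+t))$, because
$\|\tau^{-2}\sigma^{-2}\|_{L^2(\Sigma_s)}\lesssim(1+s)^{-1}$. For the second we
use $\rho^\alpha\varpi\ge\tau^{-\alpha}\sigma^{-1}$ and the Cauchy--Schwarz
inequality in time:
\[
\int_0^t\|\tau^{-1}\sigma^{-1}\Xi\|_{L^2(\Sigma_s)}\,\dr s
\le\Big(\int_0^t(1+s)^{2\alpha-1}\dr s\Big)^{1/2}\|\Xi\|_\alpha
\lesssim\kappa(1+t)^\alpha.\qedhere
\]
\end{proof}

\subsection{The characteristics}

\begin{lemma}\label{char}
If $m$ is a product of fixed powers of $z$, $|v|$ and $\zeta(|v|)$, then
$|\X m|\lesssim\kappa\Lambda m$. Along every characteristic of $\X$,
\[
\int_0^t\Lambda\,\dr s\lesssim\log(2+t).
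\]
\end{lemma}

\begin{proof}
Lemmas \ref{key} and \ref{philow} give, for every function $\psi$,
\[
\big|\X\psi-|v|^{-1}\T_\eta\psi\big|
\lesssim\kappa\Lambda\Big(\sigma|\nabla\psi|+\sum_\mu|\Gamma_\mu\psi|\Big).
\]
The choices $\psi=z$ and $\psi=|v|$ prove the first assertion, by Lemma
\ref{zlemma} and $|s\zeta'|\le\zeta$. The choice $\psi=u$ gives
$\X u=\frac12\theta^2+O(\kappa\Lambda\sigma)$. For small $\kappa$, it follows
that
\[
\Lambda\le\frac2\tau+4\,\frac{\X u}{1+|u|}.
\]
The last term is an exact derivative along characteristics, and
$|u(t)-u(0)|\le3t$. Its integral is therefore at most $8\log(1+3t)$.
\end{proof}

\subsection{The $L^\infty$ and $L^2$ estimates}

\begin{prop}\label{vlasov}
For $t\le t_*$ and $n\in\{N-1,N\}$,
\[
z^8G_5\lesssim\epsilon(1+t)^\alpha,\qquad
\|z^3G_n(t)\|_{L^2(\dr x\,\dm)}\lesssim\epsilon(1+t)^{c_0-\alpha}.
\]
\end{prop}

\begin{proof}
Consider a term $\hZ^J\phi\,\hZ^Kf$ from Proposition \ref{comV}, and let
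$p=\min(J^T,2)$. The condition on $K^P$ says that
\[
z^{\frac23(N-I^P)}\le z^{\frac23(p-1)}z^{\frac23(N-K^P)} .
\]
If $|J|\le N-4$, the factor $z^{\frac23(p-1)}$ cancels the power of $z$ in Lemma
\ref{philow}. This is always the case when $|I|\le5$. If $|J|\ge N-3$, then
$|K|\le5$ and we use Lemma \ref{phihigh}. For $m$ as in Lemma \ref{char}, we
obtain
\[
|\X(mG_5)|\lesssim\kappa\Lambda\,mG_5,\qquad
|\X(mG_n)|\lesssim\kappa\Lambda\,mG_n+z^2\Theta_n\,mG_5 .
\]
We integrate along characteristics (along almost every one, for $G_n$). By Lemma
\ref{char}, the Gr\"onwall factor is at most $(2+t)^{C\kappa}\le(2+t)^\alpha$.
Taking $m=z^8$ and using Lemma \ref{initial} gives the first estimate.

For the second, take $m=z^3(\zeta(|v|)|v|^{-3})^{1/2}$. The flow preserves
$\dr x\,\dr v$, so Duhamel's formula and Minkowski's inequality give
\[
\|z^3G_n(t)\|_{L^2(\dr x\,\dm)}\lesssim(1+t)^\alpha\Big(\epsilon
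+\int_0^t\|z^5\Theta_nG_5(s)\|_{L^2(\dr x\,\dm)}\,\dr s\Big).
\]
By the first estimate and \eqref{zm},
$\|z^5G_5\|_{L^2(\dm)}\lesssim\epsilon(1+s)^\alpha\tau^{-1}\sigma^{-2}$. By Lemma
\ref{phihigh}, the integral is $O(\epsilon\kappa(1+t)^{c_0-2\alpha})$.
\end{proof}

\section{Bounds on the source terms and improved energy estimates}
\label{sec:source}

\begin{prop}\label{source}
For $n\in\{N-1,N\}$, $|I|\le n$ and $j=0,1,2$, we have
$\big\|\tau|R_I|_j\big\|_{c_j}\lesssim\kappa^2$.
\end{prop}

\begin{proof}
Let $Y=\sum_{|J|\le n}\sigma^{-1}|H^1_J|_{\cL\cL}$. Apply Lemma \ref{hardy} to
$H^1_J(L,L)$, and then use \eqref{gauge} and \eqref{H0}. Since $c_1\le\frac12$,
this gives
\[
\|Y\|_0\lesssim\|\oD_1\|_0+M\|b\|_0\lesssim\kappa .
\]
By \eqref{boot} and \eqref{exps}, the function
\[
\mathcal R_j=D_j+\rho^{5/6}D_0+\rho^{-1/2}\oD_j+\rho^{-c_j}Y
+\mathbf 1_{j=0}\,\rho^{-\alpha}D_1+\kappa b
\]
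therefore satisfies $\|\mathcal R_j\|_{c_j}\lesssim\kappa$. We go through the
terms of Lemma \ref{comE}. Except for one part of the matter term, we show that
$\tau|\cdot|_j\lesssim\kappa\mathcal R_j$.

\emph{The quasilinear terms.} Expand $H_J^{\mu\nu}\partial_\mu\partial_\nu$ in
the null frame. The coefficient of the second $\underline L$ derivative is
$\frac14H_J(L,L)$, and every other term contains a tangential derivative. By
\eqref{proj2} and \eqref{good},
\[
\tau\big|H_J^{\mu\nu}\partial_\mu\partial_\nu H^1_K\big|_j\lesssim
\sum_{|K'|\le|K|+1}\Big(\rho^{-1}|H_J|_{\cL\cL}|\nabla H^1_{K'}|_j
+|H_J||\nabla H^1_{K'}|\Big).
\]
If $|J|\le N-4$, this is $\lesssim\kappa(D_j+\rho^{5/6}D_0)$ by \eqref{P2} and
\eqref{P3}. By \eqref{H0}, the same holds for the contribution of $H^0_J$ for
every $J$. There remains the contribution of $H^1_J$ with $|J|\ge N-3$. Then
$|K'|\le4$, and \eqref{P1} and \eqref{P2} bound it by
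\[
\tau|\nabla H^1_{K'}|_j\,Y+\sigma|\nabla H^1_{K'}|\,D_0
\lesssim\kappa\big(\rho^{-c_j}Y+\rho^{5/6}D_0\big).
\]

\emph{Terms with a derivative of $H^0$.} By \eqref{H0}, for $|J|\le n$,
\begin{equation}\label{mass}
\tau\big(|H_J||\nabla^2H^0_K|+|\nabla H_J||\nabla H^0_K|\big)
\lesssim M\tau^{-1}D_0+M^2\tau^{-3}\lesssim\kappa\mathcal R_j .
\end{equation}

\emph{The quadratic terms.} By symmetry of $B$ we may assume $|J|\le N/2\le N-4$.
Apply Lemma \ref{null} to $k=H_J$ and $k'=H_K$. On its right side, split
$H_K=H^0_K+H^1_K$. The first part is covered by \eqref{mass}. By \eqref{P1} and
\eqref{P3}, the second part multiplied by $\tau$ is
\[
\lesssim\kappa\big(\rho^{5/6}D_0+\rho^{-4\alpha}\oD_j
+\mathbf 1_{j=0}\,\rho^{-\alpha}D_1\big).
\]

\emph{The cubic terms.} These are bounded by products
$|\nabla H_{J_1}||\nabla H_{J_2}||H_{J_3}|\cdots|H_{J_q}|$ with $q\ge3$ and
$\sum|J_i|\le n$. Split each factor into its $H^0$ and $H^1$ parts. If only
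$H^0$ occurs, the product is $O(M^3\tau^{-5})$. Otherwise bound the $H^1$ factor
of highest order by $D_0$ or $\sigma D_0$, and the others by \eqref{P1} or
\eqref{H0}. After multiplication by $\tau$ we get
$\tau\sigma(\kappa\tau^{-1}\rho^{-4\alpha})^2D_0\le\kappa^2\rho^{5/6}D_0$.

\emph{The matter terms.} By \eqref{lift}, \eqref{liftT} and \eqref{P2},
\[
|\fT_J|_j\lesssim\int|\hat w\otimes\hat w|_j\,G_n\,\dm
+\sum_{|J_1|+q\le n}|H_{J_1}|\int G_q\,\dm .
\]
Consider first the contribution of $H^1_{J_1}$ with $|J_1|\ge N-2$. Then
$q\le2$, and Proposition \ref{vlasov} and \eqref{zm} give
\[
\tau|H^1_{J_1}|\int G_q\,\dm\lesssim\epsilon\tau^{\alpha-1}D_0
\le\kappa\rho^{5/6}D_0 .
\]
The other metric factors are $O(\rho^{5/6})$. Moreover $1\lesssim z/\sigma$, and
for $j\ge1$ we have
$|\hat w\otimes\hat w|_j\lesssim\theta+\rho\lesssim\rho z/\sigma$. Since
$c_0-c_j\le\frac56$, the rest of $\tau|\fT_J|_j$ is bounded by a multiple of
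\[
\rho^{c_0-c_j}\,\frac\tau\sigma\int zG_n\,\dm
\lesssim\rho^{c_0-c_j}\sigma^{-2}\|z^3G_n\|_{L^2(\dm)} .
\]
Here we used the Cauchy--Schwarz inequality and \eqref{zm} with $p=4$. Finally,
$\rho^{c_0}\varpi\sigma^{-2}\le\tau^{-c_0}$. By Proposition \ref{vlasov}, the
square of the $\|\cdot\|_{c_j}$ norm of the last function is at most
\[
\int_0^{t_*}(1+t)^{-1-2c_0}\|z^3G_n(t)\|^2_{L^2(\dr x\,\dm)}\,\dr t
\lesssim\epsilon^2\int_0^\infty(1+t)^{-1-2\alpha}\,\dr t
\lesssim\kappa^4.\qedhere
\]
\end{proof}

\begin{prop}\label{global}
We have $t_{\max}=\infty$, and $\cE\lesssim\sqrt\epsilon$ uniformly in $t_*$.
\end{prop}

\begin{proof}
Assume \eqref{boot} and apply Proposition \ref{energy} to each $H^1_I$. Lemmas
\ref{comE} and \ref{initial}, the bound \eqref{H0} and Proposition \ref{source}
give
\[
\cE\lesssim\sqrt\epsilon+M\|b\|_0+\kappa^2\lesssim\sqrt\epsilon .
\]
For small $\epsilon$ this implies $\cE\le\kappa/2$. By continuity, \eqref{boot}
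holds for all $t_*<t_{\max}$, and the continuation criterion gives
$t_{\max}=\infty$.
\end{proof}

\section{End of the proof of Theorem \ref{main}}\label{sec:end}

\subsection{The energy bounds}
For each $t$ and $v$ we have $\int z^{-6}\dr x\lesssim1$. So Proposition
\ref{vlasov} and the Cauchy--Schwarz inequality give
\[
\int_{\Sigma_t}\!\int|\hZ^If|\,|v|\,\dr v\,\dr x
\lesssim\epsilon(1+t)^{c_0-\alpha}\qquad(|I|\le n).
\]
The exponent is $3\alpha$ for $n=N-1$ and $\frac12+3\alpha$ for $n=N$. This
proves \eqref{conclf}.

We return to $h^1$ by \eqref{hH}. Let $|J|\le n$. By \eqref{P2} and \eqref{H0},
applying $\nabla\cL_Z^J$ to the quadratic remainder gives
$O(\kappa\rho^{5/6}D_0+M^2\tau^{-3})$. Since $\eta(L,L)=0$, we have
$|k^\dagger|_j\lesssim|k|_j$ for $j=0,2$. Proposition \ref{global} thus implies
\[
\int_{\Sigma_t}\rho^{2c_j}\varpi^2|\nabla h^1_J|_j^2\,\dr x\lesssim\epsilon
\qquad(j=0,2).
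\]
Now $\rho^{-1}\le1+2t$, and $\sigma\le1+t$ where $r\le t$. As $18\alpha=\delta$,
we get
\[
(1+t)^\delta\rho^{2c_j}\varpi^2\gtrsim
\begin{cases}
\omega_0^{1+2\gamma}&\text{for }n=N-1,\ j=0,\\
\tau^{-1}\omega_0^{2+2\gamma}&\text{for }n=N,\ j=0,\\
\omega_1^{1+2\gamma}&\text{for }n=N,\ j=2.
\end{cases}
\]
The first case gives the first two bounds in \eqref{conclh}. The other two cases
give the third and the fourth.

The proof of \eqref{P2} is linear in $\cE+M$, so \eqref{P2} now holds with
$\sqrt\epsilon$ in place of $\kappa$. Hence
$|g-\eta|+|\nabla g|\lesssim\sqrt\epsilon\,\tau^{-1/3}$.

\subsection{Geodesic completeness}
The hypotheses and \eqref{data} are invariant under time reversal, so the
solution extends to $\R^{1+3}$. Since $g-\eta$ is uniformly small, the
$\Sigma_t$ are Cauchy hypersurfaces.

Consider a geodesic of any causal type, with affine parameter $s\in[0,s_*)$,
where $s_*<\infty$. Let $\xi=(\xi_0,v)$ be its momentum covector. In this
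paragraph, constants other than those multiplying $\kappa$ may depend on the
geodesic. The quantity $g^{-1}(\xi,\xi)$ is constant. So if $R$ is large, then on
any interval where $|\xi|\ge R$ we have $|\dr t/\dr s|\simeq|\xi|\simeq|v|$ and,
after changing the sign of $\xi$ if necessary, $\xi_0=-E+O(|v|^{-1})$. On such an
interval the geodesic equations read
\[
\frac{\dr x}{\dr t}=\partial_vE+O(|v|^{-2}),\qquad
\frac{\dr v}{\dr t}=-\partial_xE+O(|v|^{-1}).
\]
As in the proof of Lemma \ref{char}, it follows for $t\ge0$ that
\[
\Lambda\le\frac2\tau+\frac4\sigma\frac{\dr u}{\dr t}+O(|v|^{-2}),\qquad
\Big|\frac{\dr}{\dr t}\log|v|\Big|\le C\kappa\Lambda+O(|v|^{-2}),
\]
and symmetrically for $t\le0$. The errors are integrable, because
$\int|v|^{-2}|\dr t|\lesssim s_*$. Integrating from the start of the interval,
we find that on all of $[0,s_*)$
\[
|\xi(s)|\lesssim\sup_{s'\le s}\big(1+|t(s')|\big).
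\]
Since $|\dr t/\dr s|+|\dr x/\dr s|\lesssim|\xi|$, Gr\"onwall's lemma shows that
$t$, $x$ and $\xi$ stay bounded. So the geodesic extends beyond $s_*$.

The development $(\R^{1+3},g,f)$ is thus geodesically complete. In particular it
is inextendible, so it is the maximal Cauchy development. This completes the
proof of Theorem \ref{main}.\qed

\begin{rem}\label{uniform}
After decreasing $\epsilon_0$, the constants in \eqref{conclf} and
\eqref{conclh} depend only on $N$ and $\gamma$. Let $C$ denote such constants,
and $C_\delta$ the general ones. Lemma \ref{initial} does not involve $\delta$.
In the proof of Proposition \ref{vlasov}, every $C_\delta$ comes with a factor
$\kappa$. This settles \eqref{conclf}.

For \eqref{conclh}, let $k$ solve $\Box_Hk=-\Box H^0_I$ with the Cauchy data of
$H^1_I$. Propositions \ref{energy} and \ref{source} give
$\cE_n[H^1_I-k]\le C_\delta\kappa^2$. So $H^1_I-k$ contributes at most
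$C_\delta\epsilon^{4/3}(1+t)^\delta$ to \eqref{conclh}, as does the remainder in
\eqref{hH}. To estimate $k$, use \eqref{identity} with $W=\sigma^{1+2\gamma}$ for
$r\ge t$ and $W=\frac12(1+\sigma^{-1/3})$ for $r\le t$. Then
$C^{-1}W\sigma^{-4/3}\le-W_u\le CW\sigma^{-1}$. By \eqref{bg}, the errors
\eqref{errors} are absorbed by \eqref{bulk}, up to
$C_\delta\kappa\tau^{-1}W|\nabla k|^2$. Also
$\|W^{1/2}\Box H^0_I\|_{L^2(\Sigma_t)}\le CM(1+t)^{-3/2}$. Gr\"onwall's lemma
gives
\[
\int_{\Sigma_t}|\nabla k|^2\,\omega_0^{1+2\gamma}\,\dr x
\le C\epsilon(1+t)^{C_\delta\kappa}\le C\epsilon(1+t)^\delta,
\]
and $\omega_0^{1+2\gamma}$ dominates each of the four weights in \eqref{conclh}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Al} S.~Alinhac, \emph{The null condition for quasilinear wave equations
in two space dimensions I}, Invent. Math. 145 (2001).

\bibitem{Bi} L.~Bigorgne, \emph{Global existence and modified scattering for the
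solutions to the Vlasov--Maxwell system with a small distribution function},
Anal. PDE 18 (2025), 629--714.

\bibitem{BFJST} L.~Bigorgne, D.~Fajman, J.~Joudioux, J.~Smulevici and
M.~Thaller, \emph{Asymptotic stability of Minkowski space-time with
non-compactly supported massless Vlasov matter}, Arch. Ration. Mech. Anal. 242
(2021); arXiv:2003.03346.

\bibitem{CB} Y.~Choquet-Bruhat, \emph{Probl\`eme de Cauchy pour le syst\`eme
int\'egro-diff\'erentiel d'Einstein--Liouville}, Ann. Inst. Fourier 21 (1971).

\bibitem{CK} D.~Christodoulou and S.~Klainerman, \emph{The global nonlinear
stability of the Minkowski space}, Princeton University Press, 1993.

\bibitem{Da} M.~Dafermos, \emph{A note on the collapse of small data
self-gravitating massless collisionless matter}, J. Hyperbolic Differ. Equ. 3
(2006).

\bibitem{FJS17} D.~Fajman, J.~Joudioux and J.~Smulevici, \emph{A vector field
method for relativistic transport equations with applications}, Anal. PDE 10
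(2017), 1539--1612.

\bibitem{FJS21} D.~Fajman, J.~Joudioux and J.~Smulevici, \emph{The stability of
the Minkowski space for the Einstein--Vlasov system}, Anal. PDE 14 (2021).

\bibitem{HV} P.~Hintz and A.~Vasy, \emph{Stability of Minkowski space and
polyhomogeneity of the metric}, Ann. PDE 6 (2020).

\bibitem{JTV} J.~Joudioux, M.~Thaller and J.~A.~Valiente Kroon, \emph{The
conformal Einstein field equations with massless Vlasov matter},
arXiv:1903.12251.

\bibitem{Li} H.~Lindblad, \emph{On the asymptotic behavior of solutions to the
Einstein vacuum equations in wave coordinates}, Comm. Math. Phys. 353 (2017).

\bibitem{LR05} H.~Lindblad and I.~Rodnianski, \emph{Global existence for the
Einstein vacuum equations in wave coordinates}, Comm. Math. Phys. 256 (2005).

\bibitem{LR10} H.~Lindblad and I.~Rodnianski, \emph{The global stability of
Minkowski space-time in harmonic gauge}, Ann. of Math. 171 (2010).

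\bibitem{LT} H.~Lindblad and M.~Taylor, \emph{Global stability of Minkowski
space for the Einstein--Vlasov system in the harmonic gauge}, Arch. Ration.
Mech. Anal. 235 (2020).

\bibitem{Ri} H.~Ringstr\"om, \emph{On the topology and future stability of the
universe}, Oxford University Press, 2013.

\bibitem{So} C.~D.~Sogge, \emph{Lectures on non-linear wave equations}, second
edition, International Press, 2008.

\bibitem{Sv} C.~Svedberg, \emph{Future stability of the Einstein--Maxwell--scalar
field system and non-linear wave equations coupled to generalized
massive-massless Vlasov equations}, PhD thesis, KTH, 2012.

\bibitem{Tao} T.~Tao, \emph{Global regularity of wave maps I. Small critical
Sobolev norm in high dimension}, Int. Math. Res. Not. (2001).

\bibitem{Ta} M.~Taylor, \emph{The global nonlinear stability of Minkowski space
for the massless Einstein--Vlasov system}, Ann. PDE 3 (2017).

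\bibitem{Wang} X.~Wang, \emph{Global stability of the Minkowski spacetime for
the Einstein--Vlasov system}, arXiv:2210.00512.

\end{thebibliography}
\end{document}
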